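\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\lv}{\langle v\rangle}
\newcommand{\lge}{|\log\e|^{1/2}}
\newcommand{\tb}{t_{\mathbf b}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{On the generalized Reynolds equation of a thin Boltzmann gas film}
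\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the generalized Reynolds equation of gas lubrication, obtained formally by Fukui and Kaneko, from the nonlinear hard sphere Boltzmann equation. The gas fills a film whose thickness is comparable to the mean free path. The walls reflect diffusely, slide, and carry a temperature gradient. Density and thickness may vary along the film by arbitrary factors, and temperature by any factor less than two. For well-prepared data we prove uniform convergence at the rate $\e\lge$, where $\e$ is the aspect ratio of the film. The proof rests on a weighted $C^1$ estimate for the flows across the gap, with the kinetic weight for flat boundaries introduced by H. Chen.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}

In a hard disk drive or a micro-device, the gap between two surfaces can be as small as the mean free path. Classical lubrication theory then fails. The standard model in this regime is the generalized Reynolds equation of Fukui and Kaneko \cite{FK}; see also \cite{Ce,So}. Equations of the same form describe Knudsen pumps \cite{ADTY}. They are obtained from kinetic theory by a formal expansion, and the purpose of this paper is to justify it.

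Let $h\in C^\infty(\T^2)$ be positive, and let
\[
\Omega_\e=\{x=(x',x_3):\ x'\in(\R/\e^{-1}\mathbb Z)^2,\ 0<x_3<h(\e x')\}.
\]
The density $F(\tau,x,v)$ solves
\begin{equation}\label{boltz}
\cX F=Q(F,F),\qquad \cX:=\p_\tau+v\cdot\nabla_x .
\end{equation}
Here $Q$ is the symmetrized hard sphere operator,
\[
Q(H,G)=\frac12\iint_{\R^3\times\mathbb S^2}|(v-u)\cdot\omega|\big[H(\hat v)G(\hat u)+G(\hat v)H(\hat u)-H(v)G(u)-G(v)H(u)\big]\dd\omega\dd u,
\]
with $\hat v=v-((v-u)\cdot\omega)\omega$ and $\hat u=u+((v-u)\cdot\omega)\omega$. We write $v=(v',v_3)$ and use the variables
\[
t=\e^2\tau,\qquad X=\e x',\qquad z=x_3/h(X).
\]
Both walls have temperature $T(t,X)$. The wall velocity $U_w$ equals $\e(U(t,X),0)$ at $z=0$ and vanishes at $z=1$. With $n$ the outward normal, diffuse reflection reads
\begin{equation}\label{bc}
F=M_w\,\ff(F)\ \text{ for } v\cdot n<0,\qquad M_w=\frac{e^{-|v-U_w|^2/2T}}{2\pi T^2},\qquad \ff(F)=\int_{v\cdot n>0}F\,v\cdot n\dd v .
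\end{equation}

The coefficients of the limit equation come from a problem across the gap. Let $\mu(\zeta)=(2\pi)^{-3/2}e^{-|\zeta|^2/2}$ and $\cL=-2Q(\mu,\cdot)$. At $z=0$ and $z=1$ set
\[
\ell(\Phi)=\sqrt{2\pi}\int_{\rm outgoing}\Phi\,|\zeta_3|\dd\zeta,\qquad \cB\Phi=(\Phi-\ell(\Phi)\mu)\big|_{\rm incoming}.
\]
For $\delta>0$ the \emph{cell problem} on $(0,1)\times\R^3$ is
\begin{equation}\label{cell}
\zeta_3\p_z\Phi+\delta\cL\Phi=S,\qquad \cB\Phi=r,\qquad \iint\Phi\dd\zeta\dd z=0 .
\end{equation}
For $i=1,2$, the Poiseuille, transpiration and Couette flows $\Phi^i_P,\Phi^i_T,\Phi^i_C$ are its solutions for
\[
(S,r)=(-\zeta_i\mu,\,0),\qquad \big(-\tfrac12\zeta_i(|\zeta|^2-5)\mu,\,0\big),\qquad (0,\,\zeta_i\mu\mathbf 1_{z=0}),
\]
respectively. Put $m_P(\delta)=-\iint\zeta_1\Phi_P^1$ and $m_T(\delta)=\iint\zeta_1\Phi^1_T$. The generalized Reynolds equation for the density $\rho(t,X)$, with pressure $p=\rho T$, is
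\begin{equation}\label{rey}
\p_t(\rho h)+\nabla\cdot J=0,\qquad
J=\frac{\rho hU}{2}-\rho h^2\sqrt T\,\big[m_P(\rho h)\nabla\log p-m_T(\rho h)\nabla\log T\big].
\end{equation}

Rigorous thin-film limits are known for a gas without intermolecular collisions \cite{BBP,BGT}, and for the compressible Navier--Stokes equations \cite{CFJP}. The linearized transpiration flow was analyzed in \cite{CCLS}, and transpiration in a bounded convex domain recently in \cite{WC}. For the nonlinear Boltzmann equation, the closest result we know is that of Chen, Duan and Zhang \cite{CDZ}. It concerns small perturbations of a global Maxwellian between parallel isothermal plates, which decay like solutions of the heat equation. Non-isothermal plane Couette flow is treated in \cite{CZ}. We know of no previous derivation of \eqref{rey} from \eqref{boltz}. Such a derivation must allow a variable gap and a solution far from every global Maxwellian.

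\subsection{Main result}

Let $M=T^{-3/2}\mu(v/\sqrt T)$ and $V=U/\sqrt T$. The first two terms of the expansion are
\begin{equation}\label{G1}
\begin{gathered}
F_0=\rho M,\qquad F_1=T^{-3/2}G_1(t,X,z,v/\sqrt T),\\
G_1=\rho\sum_{i=1,2}\big[h\,\p_i\log p\ \Phi_P^i+h\,\p_i\log T\ \Phi_T^i+V_i\,\Phi_C^i\big]\Big|_{\delta=\rho h}.
\end{gathered}
\end{equation}
All $L^2$ norms on $\Omega_\e$ and $\p\Omega_\e$ use the normalized measures $\e^2\dd x$ and $\e^2\dd S$. For $w=e^{\beta|v|^2}$ we set
\[
\|R\|_w=\sup_{x,v}w|R|,\qquad \|R\|_k^2=\e^2\iint\lv^k\frac{R^2}{M}\dd v\dd x,\qquad \|R\|=\|R\|_0 .
\]

\begin{theorem}\label{main}
Let $T>0$, $U$ and $\rho>0$ be smooth on $[0,t_*]\times\T^2$, and let $\rho$ solve \eqref{rey}. Assume $\max T<2\min T$, and fix $\beta$ with
\[
\frac1{4\min T}<\beta<\frac1{2\max T}.
\]
There are $\e_0,c_0,C>0$ with the following property. Let $0<\e\le\e_0$, and let $F^{\rm in}\ge0$ satisfy
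\[
\mathcal I:=\|F^{\rm in}-F_0(0)\|_w+\e^{-1}\|F^{\rm in}-F_0(0)-\e F_1(0)\|\le c_0 .
\]
Then \eqref{boltz}--\eqref{bc} has a unique solution $F\ge0$ on $0\le\tau\le t_*\e^{-2}$ with $F(0)=F^{\rm in}$ and $\|F\|_w$ bounded. On this whole interval,
\begin{equation}\label{rate}
\|F-F_0\|_w+\e^{-1}\|F-F_0-\e F_1\|\le C\big(\mathcal I+\e\lge\big).
\end{equation}
In particular, the density and the mass flux satisfy
\begin{equation}\label{flux}
\frac1\e\Big\|\int F\dd v-\rho\Big\|_{L^2}+\Big\|\frac1\e\int_0^h\!\!\int v'F\dd v\dd x_3-J\Big\|_{L^2(\T^2)}\le C\big(\mathcal I+\e\lge\big).
\end{equation}
\end{theorem}

\begin{remark}
We show below that $m_P,m_T$ are smooth and $m_P>0$. So \eqref{rey} is parabolic, and it has a local smooth solution for every smooth positive initial density. If $T$ is constant, the maximum principle gives $C^{-1}e^{-Ct}\le\rho\le Ce^{Ct}$ for data $U$ with bounded derivatives. The solution is then global \cite{LSU}, and $t_*$ is arbitrary.
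\end{remark}

\begin{remark}
The positive part of $F_0(0)+\e F_1(0)$ is an admissible datum with $\mathcal I=O(\e)$, because the negative part is at most $\e^2F_1^2/F_0$. If the gas starts from a global equilibrium with the walls and $U(0)=0$, then $F_1(0)=0$ and $\mathcal I=0$. We do not treat initial layers, time-dependent gaps, or the steady problem.
\end{remark}

The flows in \eqref{G1} are not $C^1$ at the grazing set. We measure the singularity with the slab version of the weight of Chen \cite{Chen}.

\begin{definition}[Kinetic weight]
Let $d(z)=z(1-z)$ and
\[
\alpha(z,\zeta)=\sqrt{\zeta_3^2+d(z)^2}.
\]
We write $\Phi\prec\omega$ if $|\Phi|\le C_\gamma\,\omega\,e^{-\gamma|\zeta|^2}$ for every $\gamma<\frac12$. We say that $\Phi\in\cC$ if $\Phi\prec1$ and $\nabla_{z,\zeta}\Phi\prec\alpha^{-1}$.
\end{definition}

Derivatives are distributional derivatives in the open slab. Constants are locally uniform in $\delta$ and independent of $t,X,\e$. Polynomial factors in $\zeta$ do not affect the relation $\prec$.

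\begin{theorem}\label{reg}
Let $\Phi$ be one of $\Phi_P^i,\Phi_T^i,\Phi_C^i$, and let $Y$ be one of $\p_{\zeta_1},\p_{\zeta_2},\zeta_3\p_{\zeta_3}$. Then $\Phi$, $\p_\delta\Phi$ and $Y\Phi$ belong to $\cC$. They are smooth functions of $\delta$ with values in $e^{-\gamma|\zeta|^2}L^\infty$ for every $\gamma<\frac12$.
\end{theorem}

\subsection{Difficulty and main idea}

\

\textbf{1. The accuracy needed.} The film has volume of order $\e^{-2}$, so the $L^2$--$L^\infty$ method of Guo \cite{Guo} loses a factor $\e^{-1}$. A residual of order $\e^2$, acting for a time $\e^{-2}$, leaves an $L^2$ error of order $\e$ at best. This gives no smallness in $L^\infty$. We therefore need a second corrector, whose equation contains derivatives of the first.

\textbf{2. The grazing singularity.} Since the gap varies, differentiating $G_1$ along the film produces the unbounded term $\p_zG_1$. This is the type of obstruction found by Wu and Guo \cite{WG} for curved boundaries. The weight of Guo, Kim, Tonon and Trescases \cite{GKTT} requires strict convexity, which the film lacks. Chen \cite{Chen} observed that at a flat wall one may add the square of the distance to $\zeta_3^2$. The resulting weight is not constant along characteristics, but the collision frequency absorbs its growth, and the added term makes the nonlocal part of $\cL$ integrable. We use both facts to prove Theorem \ref{reg}.

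We then rotate the velocity to follow the surfaces $z=\text{const}$. After this rotation, the slope of the wall enters only through the fields $Y$, which preserve boundedness of $G_1$. The singular derivative $\p_{\zeta_3}$ appears only with the curvature, which is of order $\e^2$. We cut off the region $\alpha\lesssim\e^2$, in the spirit of the grazing cutoff in \cite{OW}. The residual is then of size $\e^3/(\alpha+\e^2)$. The logarithm in \eqref{rate} appears because $\alpha^{-1}\in L^p$ only for $p<2$, the threshold of \cite{Chen}.

\textbf{3. The remainder.} The walls damp every mode except the density, so the mass of the residual must be smaller by another factor $\e$. This follows from a parity in $\zeta'$. The damping of velocity and temperature is proved by the test function method of \cite{EGKM,BCMT}. The variable temperature is handled as in \cite{GJJ}.

\medskip
\textbf{Outline.} Section \ref{s2} collects estimates for $Q$ and $\alpha$. Section \ref{s3} proves Theorem \ref{reg}. Section \ref{s4} constructs the approximate solution. Section \ref{s5} estimates the remainder and proves Theorem \ref{main}.

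\section{Preliminary}\label{s2}
\subsection{Properties of the Boltzmann operator}

Write
\[
Q(H,G)=K_HG-\tfrac12\nu[H]G,\qquad \nu[H](v)=2\pi\int|v-u|H(u)\dd u .
\]
Then $\cL=\nu-\cK$, where $\nu=\nu[\mu]\approx\lv$ and $\cK=2K_\mu$. The derivatives of $\nu$ are bounded. We use the classical null space and coercivity of $\cL$ in $L^2(\mu^{-1})$; see \cite{Gl}. With $e=(v-u)/|v-u|$ and a small $c>0$, set
\[
k(v,u)=\frac{e^{-c(|v-u|^2+(v\cdot e)^2)}}{|v-u|},\qquad k_2(v,u)=\frac{e^{-c|v-u|^2}}{|v-u|^2}.
\]

\begin{lemma}\label{coll}
Let $0<\gamma'<\gamma$ and $g=e^{\gamma'|v|^2}|G|$. Then
\begin{equation}\label{K1}
e^{\gamma'|v|^2}|K_HG|\lesssim\sup\big(e^{\gamma|\cdot|^2}|H|\big)\int k(v,u)g(u)\dd u,
\end{equation}
and the same holds for the gain term alone. If $H=\mu$ or $H=\p_i\mu$, and $\gamma'<\frac12$, then
\begin{equation}\label{K2}
e^{\gamma'|v|^2}|\nabla_vK_HG|\lesssim\lv\int k_2(v,u)g(u)\dd u .
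\end{equation}
Moreover $\int k\dd u\to0$ as $|v|\to\infty$, and
\begin{equation}\label{K3}
\int(k+k_2)|u_3|^{-1/2}\dd u\lesssim1,\qquad \int k\,\mathbf 1_{|u_3|\le\lambda}\dd u\lesssim\lambda .
\end{equation}
\end{lemma}

\begin{proof}
By Carleman's representation, the kernel of the gain term is a constant times
\[
|v-u|^{-1}\int_{y\perp e}H(v+y)\dd y .
\]
For $H=e^{-\gamma|v|^2}$ this equals $C|v-u|^{-1}e^{-\gamma(v\cdot e)^2}$. Put $a=|v-u|$ and $b=v\cdot e$, so that $|v|^2-|u|^2=2ab-a^2$. With the weights, the exponent becomes $-\gamma b^2+2\gamma'ab-\gamma'a^2$, which is negative definite. The loss kernel $C|v-u|H(v)$ obeys the same bound. This proves \eqref{K1}.

For $H=\p_i\mu$ the gain kernel is that of $\mu$ multiplied by $-be_i$. Since $|\nabla_ve|\lesssim a^{-1}$ and $|\nabla_vb|\lesssim1+|v|/a$, we obtain \eqref{K2}.

The limit follows in polar coordinates centered at $v$. Finally, integration in $u_1,u_2$ bounds $k$ by $Ce^{-c(v_3-u_3)^2}$ and $k_2$ by $C(1+|\log|v_3-u_3||)e^{-c(v_3-u_3)^2}$. This gives \eqref{K3}.
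\end{proof}

Translation invariance gives
\[
\p_iQ(H,G)=Q(\p_iH,G)+Q(H,\p_iG),\qquad \p_i\cK G=\cK\p_iG+2K_{\p_i\mu}G .
\]
Also $\alpha\ge d^{1/2}|\zeta_3|^{1/2}$. Hence Lemma \ref{coll} implies
\begin{align}
H,G\prec1\quad&\Longrightarrow\quad Q(H,G),\ \cK G,\ \nabla_\zeta\cK G\prec1,\label{c1}\\
H,G\in\cC\quad&\Longrightarrow\quad \nabla_\zeta Q(H,G)\prec\alpha^{-1}+d^{-1/2},\qquad \nabla_\zeta^2\cK G\prec d^{-1/2}.\label{c2}
\end{align}

\subsection{Properties of the kinetic weight}

The following is the form in which we use the velocity lemma and the nonlocal-to-local estimate of \cite{Chen}.

\begin{lemma}\label{weight}
Let $\tb(z,\zeta)$ be the backward exit time from the slab. If $q\prec\alpha^{-1}+d^{-1/2}$, then
\[
\int_0^{\tb}e^{-\delta\nu s}q(z-s\zeta_3,\zeta)\dd s\prec\alpha^{-1}.
\]
\end{lemma}

\begin{proof}
Since $|d'|\le1$, we have $\alpha(z,\zeta)\le(1+s)\,\alpha(z-s\zeta_3,\zeta)$. The factor $1+s$ is absorbed by $e^{-\delta\nu s}$, which settles the term $\alpha^{-1}$.

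Next, $d^{-1/2}\lesssim z^{-1/2}+(1-z)^{-1/2}$. The integral $\int_0^\infty e^{-cs}|z-s\zeta_3|^{-1/2}\dd s$ is at most $C|\zeta_3|^{-1/2}$. Splitting it at $s=z/(2|\zeta_3|)$ also bounds it by
\[
Cz^{-1/2}+Ce^{-cz/(4|\zeta_3|)}|\zeta_3|^{-1/2}\lesssim z^{-1/2}.
\]
So it is at most $C\alpha^{-1/2}\lesssim\langle\zeta\rangle\alpha^{-1}$. The other wall is symmetric.
\end{proof}

\section{Weighted $C^1$ estimate of the cell problem}\label{s3}

Let $D=d(z)\p_z$. We say that $S\in\cS$ if
\[
S\prec1,\qquad DS\prec1,\qquad \nabla_\zeta S\prec\alpha^{-1}+d^{-1/2}.
\]
Thus $\cC\subset\cS$. Both classes are stable under multiplication by polynomials in $\zeta$ with coefficients smooth in $z$. By \eqref{c1} and \eqref{c2}, if $H,G\in\cC$, then $Q(H,G)$, $\cK G$ and $\nabla_\zeta\cK G$ lie in $\cS$.

\subsection{The damped transport equation}

\begin{lemma}\label{damped}
Let $q\in\cS$, and let $\Phi$ solve $\zeta_3\p_z\Phi+\delta\nu\Phi=q$. Assume that at each wall the incoming value of $\Phi$ is a polynomial times $\mu$. Then $\Phi\in\cC$.
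\end{lemma}

\begin{proof}
Duhamel's formula gives $\Phi\prec1$, and the equation gives $\zeta_3\p_z\Phi\prec1$. For $\zeta_3\ne0$, the function $D\Phi=d\,(q-\delta\nu\Phi)/\zeta_3$ vanishes at the walls and solves
\[
(\zeta_3\p_z+\delta\nu)D\Phi=Dq+d'(q-\delta\nu\Phi)\prec1 .
\]
Hence $D\Phi\prec1$, and therefore $\p_z\Phi\prec\alpha^{-1}$.

On $\{\zeta_3\ne0\}$ we may differentiate Duhamel's formula in $\zeta$. We find
\begin{equation}\label{dv}
(\zeta_3\p_z+\delta\nu)\p_{\zeta_i}\Phi=\p_{\zeta_i}q-\delta(\p_{\zeta_i}\nu)\Phi-\mathbf 1_{i=3}\,\p_z\Phi ,
\end{equation}
with incoming values that are polynomials times $\mu$. Lemma \ref{weight} gives $\nabla_\zeta\Phi\prec\alpha^{-1}$ on this set.

Finally, $\Phi-q/(\delta\nu)=-\zeta_3\p_z\Phi/(\delta\nu)$ is $O(\zeta_3)$ locally in $0<z<1$. So $\Phi$ does not jump across $\zeta_3=0$, and the bound holds for the distributional derivative.
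\end{proof}

\subsection{The cell problem}

Fix $\frac14\le\gamma<\frac12$ and $W=\langle\zeta\rangle^5e^{\gamma|\zeta|^2}$. We use the following result of Esposito, Guo, Kim and Marra \cite[Sections 3--4]{EGKM}, for a one-dimensional domain and with $\Phi=\sqrt\mu f$.

\emph{If $\delta>0$, $r=0$, $WS\in L^\infty$ and $\iint S=0$, then \eqref{cell} has a unique solution with $W\Phi\in L^\infty$, and $\|W\Phi\|_\infty\le C_\delta\|WS\|_\infty$.}

\begin{proposition}\label{cellprop}
Let $S,r\prec1$. Assume that $\iint S=0$ and that $\int_{\rm incoming}r|\zeta_3|\dd\zeta=0$ at each wall. Then \eqref{cell} has a unique solution $\Phi\prec1$, and
\begin{equation}\label{cellest}
\|W\Phi\|_\infty\lesssim\|WS/\nu\|_\infty+\|Wr\|_\infty .
\end{equation}
The solution operator is analytic in $\delta$ in these norms. If moreover $S\in\cS$ and $r$ is a polynomial times $\mu$ at each wall, then $\Phi\in\cC$.
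\end{proposition}

\begin{proof}
\textit{Step 1. Bounded solutions.} First solve $\zeta_3\p_z\Psi+\delta\nu\Psi=S$ with $\cB\Psi=r$. The two numbers $\ell(\Psi)$ are determined by a contraction with constant
\[
\sqrt{2\pi}\int_{\zeta_3>0}\mu\,\zeta_3\,e^{-\delta\nu/\zeta_3}\dd\zeta<1 .
\]
So $\Psi$ obeys \eqref{cellest}. Integrating its equation gives $\iint\cK\Psi=\iint\nu\Psi=0$. Apply the quoted result with source $\delta\cK\Psi$. Adding $\Psi$ and a multiple of $\mu$ yields $\Phi$ and \eqref{cellest}.

We have $\iint\cL\Phi=0$ and $\|W\cL\Phi/\nu\|_\infty\lesssim\|W\Phi\|_\infty$. A Neumann series in $\delta-\delta_0$ therefore gives analyticity and local uniformity in $\delta$.

\textit{Step 2. The bound on $D\Phi$.} Let $\psi_\lambda$ be the flow of $D$ on $[0,1]$, and write $\Phi^\lambda=\Phi(\psi_\lambda(z),\zeta)$. Then
\[
(\zeta_3\p_z+\delta\cL)(\Phi^\lambda-\Phi)=\psi_\lambda'S^\lambda-S+(1-\psi_\lambda')\,\delta\cL\Phi^\lambda\prec|\lambda| .
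\]
The flow fixes the endpoints, so $\cB(\Phi^\lambda-\Phi)=0$. In particular the right side has zero integral. A change of variable gives $\iint\Phi^\lambda=O(\lambda)$. By \eqref{cellest}, $\Phi^\lambda-\Phi\prec|\lambda|$, and hence $D\Phi\prec1$.

\textit{Step 3. Conclusion.} By Step 2 and \eqref{c1}, $q=S+\delta\cK\Phi\in\cS$. The incoming value of $\Phi$ is $r+\ell(\Phi)\mu$. Lemma \ref{damped} gives $\Phi\in\cC$.
\end{proof}

\subsection{Proof of Theorem \ref{reg}}

Proposition \ref{cellprop} gives $\Phi\in\cC$ and its smoothness in $\delta$. The function $\p_\delta\Phi$ solves \eqref{cell} with source $-\cL\Phi\in\cS$ and $r=0$, so it lies in $\cC$.

By uniqueness, $\Phi$ is odd in $\zeta_i$ and even in the other tangential velocity. Thus $\ell(\Phi)=0$. Let $q=S+\delta\cK\Phi$. By \eqref{dv},
\[
(\zeta_3\p_z+\delta\nu)Y\Phi=Yq-\delta(Y\nu)\Phi-c_Y(q-\delta\nu\Phi),
\]
where $c_Y=1$ for $Y=\zeta_3\p_{\zeta_3}$ and $c_Y=0$ otherwise. The incoming value is $Yr$. The right side lies in $\cS$, so $Y\Phi\in\cC$ by Lemma \ref{damped}.

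The right side involves $\Phi$ only through $\Phi$, $\cK\Phi$ and $Y\cK\Phi$. By \eqref{K2} it is smooth in $\delta$ in the weighted $L^\infty$ norms. By Duhamel's formula, so is $Y\Phi$. \qed

\medskip
We record two facts about the flow rates. Multiplying the equation of $\Phi=\Phi_P^1$ by $\Phi/\mu$ gives
\[
m_P=\delta\iint\frac{\Phi\,\cL\Phi}{\mu}+\frac12\sum_{z=0,1}\int_{\rm outgoing}\frac{\Phi^2}{\mu}|\zeta_3|\dd\zeta .
\]
If this vanished, then $\cL\Phi=0$ and $\zeta_3\p_z\Phi=-\zeta_1\mu$, which is impossible for $\Phi(z,\cdot)\in\ker\cL$. Hence $m_P>0$.

Next, the sum of $\Phi_C^1$ and its reflection under $(z,\zeta_3)\mapsto(1-z,-\zeta_3)$ is $\zeta_1\mu$, by uniqueness. So $\iint\zeta_1\Phi_C^1=\frac12$, and
\begin{equation}\label{JG}
J=h\sqrt T\iint\zeta'G_1\dd\zeta\dd z .
\end{equation}

\section{The approximate solution}\label{s4}
\subsection{Rotated velocities}

Let $b=\e z\nabla h(X)\in\R^2$. The unit normal to the surfaces $z=\text{const}$ is $N=(-b,1)/\sqrt{1+|b|^2}$. Let $O=O(b)$ be the rotation about the axis $e_3\times N$ that takes $e_3$ to $N$. It is smooth in $b$, and
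\[
O^\top v=(v'+v_3b,\ v_3-b\cdot v')+O(|b|^2|v|).
\]
Set
\begin{equation}\label{cov}
\zeta=T^{-1/2}O^\top v,\qquad F=T^{-3/2}G(t,X,z,\zeta).
\end{equation}
By the rotation invariance and the homogeneity of $Q$,
\[
\cX F-Q(F,F)=\frac1{hT}\big(\cD^\e G-hQ(G,G)\big),
\]
where
\begin{multline*}
\cD^\e=\sqrt{1+|b|^2}\,\zeta_3\p_z+\frac h{\sqrt T}\Big[\e^2\p_t+\e v'\cdot\nabla_X\\
-\frac12(\cX\log T)(3+\zeta\cdot\nabla_\zeta)+\big((\cX O^\top)O\zeta\big)\cdot\nabla_\zeta\Big].
\end{multline*}
Here $v=\sqrt T\,O\zeta$, and $\cX O^\top$ is computed from
\[
\cX b=\e\,h^{-1}\sqrt{T(1+|b|^2)}\,\zeta_3\nabla h+\e^2z\,\nabla^2h\,v' .
\]
The coefficients of $\cD^\e$ are polynomials in $\zeta$ and smooth in $(\e,t,X,z)$. Expand
\[
\cD^\e=\zeta_3\p_z+\e\cD_1+\e^2\cD_2+\e^3\cD_3+O(\e^4).
\]
The first order term is
\begin{equation}\label{D1}
\cD_1=h\,\zeta'\cdot\nabla_X-\frac h2\,\zeta'\cdot\nabla\log T\,(3+\zeta\cdot\nabla_\zeta)+\nabla h\cdot\big(\zeta_3^2\nabla_{\zeta'}-\zeta'\,\zeta_3\p_{\zeta_3}\big).
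\end{equation}
We will use two properties.
\begin{enumerate}
\item[(a)] In $\cD^\e$, the derivative $\p_z$ always carries a factor $\zeta_3$. In $\cD_1$, the velocity derivatives are polynomial combinations of the fields $Y$ of Theorem \ref{reg}.
\item[(b)] $\cD^\e$ is invariant under $(\e,\zeta')\mapsto(-\e,-\zeta')$. Indeed $O(-b)=\Pi O(b)\Pi$ with $\Pi=\mathrm{diag}(-1,-1,1)$. So $\cD_1$ and $\cD_3$ reverse the parity in $\zeta'$, and $\cD_2$ preserves it.
\end{enumerate}

At the walls $N=\pm n$. Extend $V$ by $(V,0)$ at $z=0$ and by $0$ at $z=1$. Then \eqref{bc} becomes exactly
\begin{equation}\label{bcG}
\cB G=\ell(G)\big(\mu(\zeta-\e V)-\mu(\zeta)\big).
\end{equation}

\subsection{The correctors}

Let $G_0=\rho\mu$ and $\delta=\rho h$. By \eqref{D1},
\[
\cD_1G_0=h\rho\,\zeta'\cdot\big[\nabla\log p+\tfrac12(|\zeta|^2-5)\nabla\log T\big]\mu .
\]
So the function $G_1$ of \eqref{G1} solves
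\[
(\zeta_3\p_z+\delta\cL)G_1=-\cD_1G_0,\qquad \cB G_1=\rho\,(V\cdot\zeta)\mu .
\]
It is odd in $\zeta'$. We define $G_2$ as the solution of \eqref{cell} with
\[
S_2=hQ(G_1,G_1)-\cD_1G_1-\cD_2G_0,\qquad r_2=\tfrac12\rho\big((V\cdot\zeta)^2-|V|^2\big)\mu .
\]

We check the hypotheses of Proposition \ref{cellprop}. The datum $r_2$ has zero flux. By (a) and Theorem \ref{reg}, $S_2\in\cS$, and $S_2$ is smooth in $(t,X)$ in the weighted $L^\infty$ norms.

It remains to compute $\iint S_2$. Let $F$ correspond to $G=G_0+\e G_1$. It has zero flux through both walls. Integrating $\cX F$ in $v$ and $x_3$ therefore gives
\[
\sqrt T\iint\cD^\e G=\e^2\p_t\Big(h\iint G\Big)+\e\nabla\cdot\Big(h\sqrt T\iint(O\zeta)'G\Big).
\]
We have $\int(O\zeta)'G_0\dd\zeta=0$. By \eqref{JG}, the terms of order $\e^2$ read
\[
\sqrt T\iint(\cD_1G_1+\cD_2G_0)=\p_t(\rho h)+\nabla\cdot J .
\]
Thus $\iint S_2=0$ is precisely the Reynolds equation \eqref{rey}.

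We conclude that $G_2\in\cC$ and $\nabla_{t,X}G_2\prec1$. By (b) and uniqueness, $G_2$ is even in $\zeta'$.

\subsection{Cutoff and residual}

Let $\chi_0$ be smooth, with $0\le\chi_0\le1$, $\chi_0=0$ on $[0,1]$ and $\chi_0=1$ on $[2,\infty)$. Put $\chi=\chi_0(\alpha/\e^2)$ and
\[
G^a=G_0+\chi\,(\e G_1+\e^2G_2).
\]
Let $F^a$ correspond to $G^a$ by \eqref{cov}. It is a Lipschitz function. Define
\[
\cE=\cX F^a-Q(F^a,F^a),\qquad r^a=\big(F^a-M_w\ff(F^a)\big)\mathbf 1_{v\cdot n<0}.
\]
On the boundary we use the norm $|R|_\p^2=\e^2\iint M^{-1}R^2|v\cdot n|\dd v\dd S$.

\begin{proposition}\label{approx}
Uniformly in $0\le t\le t_*$,
\begin{gather}
\|F^a-F_0\|_w+\|\cE\|_w+\|r^a\|_w\lesssim\e,\label{a1}\\
\|\cE\|+|r^a|_\p\lesssim\e^3\lge,\label{a2}\\
\Big\|\int\cE\dd v\Big\|_{L^2}+\sup_{\p\Omega_\e}\Big|\int r^a|v\cdot n|\dd v\Big|\lesssim\e^4,\label{a3}\\
\|F^a-F_0-\e F_1\|\lesssim\e^2\lge .\label{a4}
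\end{gather}
\end{proposition}

\begin{proof}
We work in the variables \eqref{cov}. A bound $\prec1$ implies a bound in $\|\cdot\|_w$, since $\beta<1/(2\max T)$. Put
\[
G^*=\e G_1+\e^2G_2,\qquad \bar G=G_0+G^*,\qquad G^\sharp=(1-\chi)G^*.
\]

\textit{Interior residual.} By construction,
\[
\bar\cE:=\cD^\e\bar G-hQ(\bar G,\bar G)=\e^3\cE_3+\cE_4,\qquad \cE_3=\cD_1G_2+\cD_2G_1+\cD_3G_0-2hQ(G_1,G_2).
\]
Since $G_1,G_2\in\cC$, we have $\cE_3\prec\alpha^{-1}$ and $\cE_4\prec\e^4\alpha^{-1}$. By (b), $\cE_3$ is odd in $\zeta'$.

Let $\mathcal V$ be the vector field part of $\cD^\e$. Then
\begin{multline}\label{split}
\cD^\e G^a-hQ(G^a,G^a)=\chi\bar\cE+(1-\chi)\big[\cD^\e G_0-hQ(\bar G,\bar G)\big]\\
+(\mathcal V\chi)G^*+hQ(2\bar G-G^\sharp,G^\sharp).
\end{multline}
The derivatives of $\chi$ are $O(\e^{-2})$ and are supported in $\{\alpha\le2\e^2\}$. By (a), each of them appears in $\mathcal V$ with a factor $\zeta_3$ or $\e^2$. Hence $|\mathcal V\chi|\lesssim\langle\zeta\rangle^2\mathbf 1_{\alpha\le2\e^2}$.

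By \eqref{K1} and \eqref{K3}, the last three terms of \eqref{split} are
\begin{equation}\label{cut}
\prec\e\,\mathbf 1_{\alpha\le2\e^2}+\e^3\,\mathbf 1_{d\le2\e^2}.
\end{equation}
So the whole of \eqref{split} is $\prec\e^3/(\alpha+\e^2)$. We also have
\begin{equation}\label{log}
\iint\frac{e^{-c|\zeta|^2}}{(\alpha+\lambda)^2}\dd\zeta\dd z\lesssim|\log\lambda|,\qquad 0<\lambda\le\tfrac12 .
\end{equation}
This proves \eqref{a1} and \eqref{a2} for $\cE$.

Now integrate \eqref{split} in $\zeta$. As $\chi$ does not depend on $\zeta'$, the term $\chi\cE_3$ contributes zero. The term $\chi\cE_4$ contributes $O(\e^4(1+|\log d|))$. The terms in \eqref{cut} contribute $O(\e^3\mathbf 1_{d\le2\e^2})$. Both are $O(\e^4)$ in $L^2(0,1)$.

\textit{Boundary residual.} Since $\ell(\bar G)=\rho+O(\e^2)$, the function $\bar G$ satisfies \eqref{bcG} up to an error $\prec\e^3$. This error has zero flux. At the walls, $G^\sharp\prec\e\mathbf 1_{|\zeta_3|\le2\e^2}$. Its norm in $L^2(\mu^{-1}|\zeta_3|\dd\zeta)$ is $O(\e^3)$, and its incoming and outgoing fluxes are $O(\e^5)$. This completes \eqref{a1}--\eqref{a3}.

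\textit{Proof of \eqref{a4}.} The terms $G^\sharp$ and $\e^2G_2$ are $O(\e^2)$ in norm. It remains to remove the rotation from $G_1$. We have $|O^\top\xi-\xi|\le C\e|\xi|$. If $\alpha(z,\xi)\ge2C\e|\xi|$, then $\alpha$ stays comparable to $\alpha(z,\xi)$ along the rotation, and we use $\nabla_\zeta G_1\prec\alpha^{-1}$. Otherwise we use $G_1\prec1$. In both cases
\[
G_1(z,O^\top\xi)-G_1(z,\xi)\prec\frac{\e}{\alpha+\e},
\]
and \eqref{log} finishes the proof.
\end{proof}

\section{Remainder estimate}\label{s5}

We first study the linear problem
\begin{equation}\label{lin}
\cX R-2Q(F_0,R)=\Sigma,\qquad R=M_w\ff(R)+r\ \text{ for }v\cdot n<0,
\end{equation}
on $[0,\tau]\subset[0,t_*\e^{-2}]$. We assume that $\|R\|_w$, $\|\Sigma/\lv\|_w$ and $\|r\|_w$ are bounded. Since $\beta>1/(4\min T)$, the function $R^2/M$ has Gaussian decay, and Green's formula applies. Throughout, $\e$ is small.

\subsection{$L^2$ estimate}

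With $\xi=v/\sqrt T$, decompose
\[
R=\big(a+u\cdot\xi+\tfrac12\theta(|\xi|^2-3)\big)M+R^\perp,\qquad \tilde R=R-aM,
\]
where $R^\perp$ has no mass, momentum or energy. On the boundary put
\[
M^0=\sqrt{2\pi/T}\,M,\qquad R^\natural=R-M^0\ff(R),\qquad j=\int_{v\cdot n<0}r\,|v\cdot n|\dd v .
\]

\begin{proposition}\label{L2}
We have $\|R(\tau)\|^2+\int_0^\tau\|\tilde R\|_1^2\lesssim\|R(0)\|^2+\mathcal N$, where
\[
\mathcal N=\int_0^\tau\Big(\e^2\|R\|^2+\|\Sigma\|_{-1}^2+|r|_\p^2+\e^{-2}\Big\|\int\Sigma\dd v\Big\|_{L^2}^2+\e^{-2}\|j\|_{L^2}^2+\e^6\|R\|_w^2\Big).
\]
\end{proposition}

\begin{proof}
Write $E=\|R(0)\|^2+\|R(\tau)\|^2$. Time integrals are over $[0,\tau]$.

\textit{Step 1. Energy.} We integrate the identity
\begin{equation}\label{en}
\cX\frac{R^2}{M}=\frac{2R}{M}\big(2Q(F_0,R)+\Sigma\big)-\frac{R^2}{M}\,\cX\log M .
\end{equation}
The collision term is at most $-c\|R^\perp\|_1^2$. The source term is at most
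\[
C\|a\|_{L^2}\Big\|\int\Sigma\dd v\Big\|_{L^2}+C\|\Sigma\|_{-1}\|\tilde R\|_1 .
\]

In the last term of \eqref{en}, insert $R=aM+\tilde R$. The coefficient of $a^2$ is $\int\cX M\dd v=0$. Moreover $|\cX\log M|\lesssim\e\lv^3$. We split the term quadratic in $\tilde R$ at $\lv=\e^{-1/4}$, and use Gaussian decay for larger $v$. The last term of \eqref{en} is then at most
\[
C\big(\e\|R\|\,\|\tilde R\|+\e^{1/2}\|\tilde R\|_1^2+\e^6\|R\|_w^2\big).
\]

On the outgoing set, $R^\natural$ has zero flux. On the incoming set, $R^\natural=(M_w-M^0)\ff(R)+r$ has flux $j$, and $|M_w-M^0|\lesssim\e w^{-1}$. Expanding the squares gives
\[
\e^2\iint\frac{R^2}{M}\,v\cdot n\dd v\dd S\ge|R^\natural|_\p^2-C\big(\e^2\|\ff(R)\|_{L^2}^2+|r|_\p^2+\e^{-2}\|j\|_{L^2}^2\big).
\]

To bound $\ff(R)$, multiply \eqref{en} by $\lv^{-4}(2z-1)\,v\cdot N$ and integrate. On the boundary, $(2z-1)N=n$. By the Cauchy--Schwarz inequality,
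\[
\int\|\ff(R)\|_{L^2}^2\lesssim\int\e^2\iint\frac{R^2(v\cdot n)^2}{M\lv^4}\dd v\dd S\lesssim E+\int\big(\|R\|^2+\|\Sigma\|_{-1}^2\big).
\]
Collecting these bounds, for every $\kappa>0$ and all small $\e$ we obtain
\begin{equation}\label{en2}
\|R(\tau)\|^2+\int\big(\|R^\perp\|_1^2+|R^\natural|_\p^2\big)\le C\|R(0)\|^2+\kappa\int\|\tilde R\|_1^2+C_\kappa\mathcal N .
\end{equation}

\textit{Step 2. Moment equations.} Set
\[
\fd=\|R^\perp\|_1+|R^\natural|_\p+\e\|R\|+\|\Sigma\|_{-1}.
\]
For a polynomial $\psi$, let $[\psi]=\int R\,\psi(\xi)\dd v$. Then
\begin{equation}\label{mom}
\p_\tau[\psi]+\dv\big(\sqrt T\,[\xi\psi]\big)=s_\psi,\qquad \|s_\psi\|_{L^2}\lesssim\fd .
\end{equation}
Let $A=\frac12\xi(|\xi|^2-5)$ and $B=\xi\otimes\xi-\frac13|\xi|^2I$. For $\psi\in\{1,A,B\}$ we have $\int M\psi\,v\dd v=0$. So the wall flux $\int R\psi\,v\cdot n\dd v$ involves only $R^\natural$, and it is $O(\fd)$ in $L^2(\p\Omega_\e)$.

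Up to terms that are $O(\fd)$ in $L^2$, we have $[A]=0$, $[B]=0$, and
\[
[\xi_i\xi_j]=(a+\theta)\delta_{ij},\qquad [\xi_kA_i]=\tfrac52\theta\,\delta_{ik},\qquad [\xi_kB_{ij}]=u_i\delta_{jk}+u_j\delta_{ik}-\tfrac23u_k\delta_{ij}.
\]
Put $P=\sqrt T\,a$. From now on, unmarked norms of functions of $x$ are $L^2$ norms. Equation \eqref{mom} with $\psi=1$, $|\xi|^2-3$ and $\xi$ gives
\begin{equation}\label{dt}
\|\p_\tau P\|_{(H^1)'}+\|\p_\tau\theta\|_{H^{-1}}\lesssim\|u\|+\fd,\qquad \|\p_\tau u+\nabla P\|_{H^{-1}}\lesssim\|\theta\|+\fd .
\end{equation}

\textit{Step 3. Damping of $u$ and $\theta$.} Consider $-\Delta$ and $\mathcal A=-\Delta-\frac13\nabla\dv$ on $\Omega_\e$, with Dirichlet conditions. The thickness of $\Omega_\e$ is bounded above and below, and its boundary is uniformly smooth. Hence the Poincar\'e and trace inequalities hold uniformly in $\e$. By local elliptic regularity, both inverses map $H^{-1}\to H^1_0$ and $L^2\to H^2$ uniformly in $\e$.

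Test \eqref{mom} for $\psi=A$ against $\nabla(-\Delta)^{-1}\theta$, and integrate by parts in $x$ and $\tau$. The main term is $\frac52\int\langle\sqrt T\theta,\theta\rangle$. By \eqref{dt},
\[
\int\|\theta\|^2\lesssim E+\int\fd\,\big(\|\theta\|+\|\p_\tau\theta\|_{H^{-1}}\big)\lesssim E+\int\fd\,\big(\|\theta\|+\|u\|+\fd\big).
\]
Likewise, test \eqref{mom} for $\psi=B$ against $\nabla\mathcal A^{-1}u$. The main term is $\int\langle\sqrt Tu,u\rangle$, and
\[
\int\|u\|^2\lesssim E+\int\fd\,\big(\|u\|+\|\theta\|+\|\nabla P\|_{H^{-1}}+\fd\big).
\]
Finally, pair $\p_\tau u+\nabla P$ with $\mathcal A^{-1}\nabla P$. We have
\[
\langle\p_\tau u,\mathcal A^{-1}\nabla P\rangle=\frac{\rm d}{{\rm d}\tau}\langle u,\mathcal A^{-1}\nabla P\rangle+\langle\dv\mathcal A^{-1}u,\p_\tau P\rangle ,
\]
and $\|\dv\mathcal A^{-1}u\|_{H^1}\lesssim\|u\|$. So \eqref{dt} yields
\[
\int\|\nabla P\|_{H^{-1}}^2\lesssim E+\int\big(\|u\|^2+\|\theta\|^2+\fd^2\big).
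\]
These three estimates and Young's inequality give $\int\|\tilde R\|_1^2\lesssim E+\int\fd^2$. We insert this in \eqref{en2} and take $\kappa$ small.
\end{proof}

\subsection{$L^\infty$ estimate}

We work with bounded Borel functions, for which Duhamel's formula holds at every point.

\begin{lemma}\label{wall}
Let $\lambda(\tau,x,v)\ge c_1\lv$, let $0<\beta'\le\beta$, and put $w'=e^{\beta'|v|^2}$. For small $\e$, the problem
\[
(\cX+\lambda)R=S_1+S_2,\qquad R=M_w\ff(R)+r\ \text{ for }v\cdot n<0,
\]
with given $R(0)$, has a unique solution with $\|R\|_{w'}$ bounded. It is nonnegative for nonnegative data. With suprema over $[0,\tau]$,
\[
\sup\|R\|_{w'}\lesssim\|R(0)\|_{w'}+\sup\big(\|r\|_{w'}+\|S_1/\lv\|_{w'}+\tau\|S_2\|_{w'}\big).
\]
If $R^\flat$ is the solution with the term $M_w\ff(R)$ removed, then
\begin{equation}\label{flat}
|R-R^\flat|\lesssim w^{-1}\sup|\ff(R^\flat)| .
\end{equation}
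\end{lemma}

\begin{proof}
The estimate for $R^\flat$ follows from Duhamel's formula. Let $\tb$ and $x_{\mathbf b}$ be the backward exit time and point. Then
\[
R-R^\flat=\mathbf 1_{\tb<\tau}\,e^{-\int\lambda}\,\big(M_w\ff(R)\big)(\tau-\tb,x_{\mathbf b},v).
\]
So $\ff(R)=\ff(R^\flat)+\mathcal P\ff(R)$, where $\mathcal P$ is a positive operator. Its norm in $L^\infty$ is at most the supremum over $(\tau,y)$ of
\[
\int_{v\cdot n(y)>0}\mathbf 1_{\tb<\tau}\,e^{-c_1\lv\tb}M_w(\tau-\tb,x_{\mathbf b},v)\,v\cdot n(y)\dd v .
\]
The wall data vary slowly, so
\[
|M_w(\tau-\tb,x_{\mathbf b},v)-M^0(\tau,y,v)|\lesssim\e(1+\lv\tb)\,w^{-1}.
\]
The domain has interior tangent balls of a fixed radius, so $\tb\ge c\,v\cdot n/|v|^2$. Since $\ff(M^0)=1$, the norm of $\mathcal P$ is at most $1-c+C\e$. A Neumann series gives all the claims.
\end{proof}

\begin{proposition}\label{Linf}
The solution of \eqref{lin} satisfies
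\[
\sup\|R\|_w\lesssim\|R(0)\|_w+\sup\big(\|r\|_w+\|\Sigma/\lv\|_w+\e^{-1}\|R\|\big).
\]
\end{proposition}

\begin{proof}
Call the left side $\mathfrak a$ and the right side $\mathfrak b$. Write $2Q(F_0,R)=K_0R-\nu[F_0]R$ and $\varrho=\int|R|\dd v$.

Apply \eqref{K1} with $\gamma'=\beta$ and $\gamma=1/(2\max T)$. For large $\Lambda$, the regions $|v|>\Lambda$, $|v-u|<1/\Lambda$ and $|v-u|>\Lambda$ contribute little to $\int k\dd u$. Elsewhere $k\,w(u)$ is bounded. Hence, for every $\kappa>0$,
\begin{equation}\label{K0}
w|K_0R|\le\kappa\mathfrak a+C_\kappa\varrho .
\end{equation}
We use Lemma \ref{wall} with $\lambda=\nu[F_0]$ and source $K_0R+\Sigma$. At every point $(\tau,x)$,
\[
\int\lv|R^\flat|\dd v\lesssim\mathfrak b+\kappa\mathfrak a+C_\kappa\int\!\!\int_0^{\min(\tau,\tb)}e^{-cs}\,\frac{\lv}{w}\,\varrho(\tau-s,x-sv)\dd s\dd v .
\]
Choose $\Lambda$ so large that the regions $s<1/\Lambda$, $s>\Lambda$ and $|v|>\Lambda$ contribute at most $\kappa\mathfrak a$ to the last term.

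On the remaining region, $v\mapsto x-sv$ is injective for small $\e$, with Jacobian $s^3\ge\Lambda^{-3}$. By the Cauchy--Schwarz inequality, this region contributes at most $C_\kappa'\e^{-1}\sup\|R\|$. The factor $\e^{-1}$ comes from the normalization of the measure. Together with \eqref{flat}, we get
\[
\sup\varrho\le C\kappa\mathfrak a+C''_\kappa\mathfrak b .
\]

Lemma \ref{wall}, and \eqref{K0} with a second parameter $\kappa_1$, give
\[
\mathfrak a\le C\big(\mathfrak b+\kappa_1\mathfrak a+C_{\kappa_1}\sup\varrho\big).
\]
We choose first $\kappa_1$ and then $\kappa$ small.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The remainder $R=F-F^a$ must solve \eqref{lin} with
\[
\Sigma=2Q(F^a-F_0,R)+Q(R,R)-\cE,\qquad r=-r^a .
\]
We have two bilinear estimates:
\begin{equation}\label{bil}
\|Q(H,G)/\lv\|_w\lesssim\|H\|_w\|G\|_w,\qquad \|Q(H,G)\|_{-1}\lesssim\|H\|_w\|G\|_1 .
\end{equation}
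The first follows from $w(\hat v)w(\hat u)=w(v)w(u)$. The second follows from \eqref{K1} with $\gamma=\beta$ and $\gamma'=1/(4T)$, and Schur's test.

\textit{Step 1. A priori estimate.} Suppose that $R$ exists on $[0,\tau]$ and that $\|R\|_w\le\kappa_0$ there. Since $Q(M,M)=0$, we have $Q(R,R)=Q(R+aM,\tilde R)$. By \eqref{bil} and Proposition \ref{approx},
\begin{align*}
\|\Sigma\|_{-1}&\lesssim\e\|R\|+(\e+\kappa_0)\|\tilde R\|_1+\e^3\lge,\\
\|\Sigma/\lv\|_w&\lesssim(\e+\kappa_0)\|R\|_w+\e .
\end{align*}
Also $\int\Sigma\dd v=-\int\cE\dd v$, which is controlled by \eqref{a3}. Fix $\kappa_0$ small. Proposition \ref{L2} then gives
\[
\|R(\tau)\|^2\lesssim\|R(0)\|^2+\e^2\int_0^\tau\|R\|^2+\tau\,\e^6|\log\e| .
\]
We have $\tau\le t_*\e^{-2}$, and $\|R(0)\|\lesssim\e\mathcal I+\e^2\lge$ by \eqref{a4}. Gronwall's inequality and Proposition \ref{Linf} yield
\begin{equation}\label{ap}
\sup\big(\|R\|_w+\e^{-1}\|R\|\big)\le C_*\big(\mathcal I+\e\lge\big),
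\end{equation}
where $C_*$ is independent of $\tau$ and $\e$.

\textit{Step 2. Existence.} Use Lemma \ref{wall} with $\lambda=\nu[F_0]$, $S_1=\Sigma$ and $S_2=K_0R$. By \eqref{a1}, \eqref{bil} and the contraction principle, there are constants $\tau_0,\kappa_1>0$ and $C_1\ge1$, independent of $\e$, with the following property. If $\|R(\tau_1)\|_w\le\kappa$ and $\e\le\kappa\le\kappa_1$, then the solution continues to $[\tau_1,\tau_1+\tau_0]\cap[0,t_*\e^{-2}]$, with $\|R\|_w\le C_1\kappa$.

Take $\kappa=\min(\kappa_1,\kappa_0/C_1)$. Choose $c_0$ and $\e_0$ so small that $\|R(0)\|_w$ and the right side of \eqref{ap} are at most $\kappa$. After each step of length $\tau_0$, \eqref{ap} restores the bound $\|R\|_w\le\kappa$. So the solution exists up to $t_*\e^{-2}$.

The estimate \eqref{rate} follows from \eqref{ap}, \eqref{a1} and \eqref{a4}. Then \eqref{flux} follows from $\int F_1\dd v=0$, $\int v'F_0\dd v=0$ and \eqref{JG}.

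\textit{Step 3. Positivity and uniqueness.} Fix $0<\beta'<\beta$. For small $c_0$ and $\e_0$, \eqref{rate} gives $\nu[F]\ge c\lv$. Let $F_-$ be the negative part of $F$, and let $Q_+$ be the gain term. Then
\[
(\cX+\nu[F])F\ge-2Q_+(|F|,F_-).
\]
By \eqref{K1} and Lemma \ref{wall}, $\sup\|F_-\|_{w'}\le C\tau\sup\|F_-\|_{w'}$ on $[0,\tau]$. So $F_-=0$ for short time, and by iteration for all time.

If $\hat F\ge0$ is another solution with $\|\hat F\|_w$ bounded, then
\[
\big(\cX+\tfrac12\nu[F+\hat F]\big)(F-\hat F)=K_{F+\hat F}(F-\hat F).
\]
The same argument gives $F=\hat F$. \qed

\end{document}
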